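# Superconducting states under weak currents: a short proof of existence and stability, and the sharp $H^2$ bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almog, Berlyand, Golovaty and Shafrir state that the reduced Ginzburg–Landau model has a linearly stable superconducting steady state whenever $\delta=\epsilon\|J\|_{H^{3/2}}$ is small, uniformly in $0<\epsilon\le1$. We prove existence by one contraction around the constant state, and stability by one energy identity. Smallness of the current is needed only in $H^{-1/2}$, and the decay rate is explicit. Their theorem also asserts that $\|1-|u|\|_{H^2}\le C\delta^2$ uniformly in $\epsilon$. We show that this estimate is false, already on a disc, and prove the sharp bound $C\delta^2\epsilon^{-1/2}$. The bound $C\delta^2$ does hold away from the boundary.

## 1. Introduction

### The problem

Let $\Omega\subset\mathbb R^2$ be a smooth bounded connected domain, with outer normal $\nu$ and boundary curvature $\kappa$. Let $\sigma>0$ and $0<\epsilon\le 1$. The applied current is a real function $J\in H^{1/2}(\partial\Omega)$ satisfying the necessary condition $\int_{\partial\Omega}J=0$.

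Unless stated otherwise, constants depend only on $\Omega$ and $\sigma$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $H^k_N=\{f\in H^k(\Omega):\partial_\nu f=0\}$. We regard $L^2(\Omega;\mathbb C)$ as a real Hilbert space, with $\langle v,w\rangle=\operatorname{Re}\int_\Omega v\bar w$.

The model is $u_t+\mathcal L(u)=0$, where, for $0\ne u\in H^2_N(\Omega;\mathbb C)$,
$$\mathcal L(u)=-\Delta u+i\phi[u]u-\epsilon^{-2}(1-|u|^2)u .$$
The electric potential $\phi=\phi[u]\in H^2(\Omega;\mathbb R)$ is the solution of
$$\sigma\Delta\phi=\operatorname{div}\operatorname{Im}(\bar u\nabla u),\qquad -\sigma\partial_\nu\phi=J,\qquad \int_\Omega|u|^2\phi=0. \tag{1}$$
The mean-zero part of $\phi[u]$ is a fixed function plus a bounded quadratic map of $u$, and the last condition determines the mean. Hence $\mathcal L:H^2_N\setminus\{0\}\to L^2$ is smooth over $\mathbb R$. A *steady state* is a zero of $\mathcal L$.

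### Previous results

Theorem 1 of Almog, Berlyand, Golovaty and Shafrir [1] makes three assertions, for all $0<\epsilon\le1$ and all sufficiently small $\delta=\epsilon\|J\|_{H^{3/2}(\partial\Omega)}$.

- **(E)** There is a steady state with $(u,\phi)\in H^2\times H^2$.
- **(B)** It satisfies $\|1-|u|\|_{H^2}\le C(\Omega,\sigma)\,\delta^2$.
- **(S)** The semigroup of $D\mathcal L(u)$ is asymptotically stable, once the neutral direction $iu$ is removed as in [1, §3].

The argument in [1] first constructs an approximate solution by the implicit function theorem. It then inverts the coupled $3\times3$ linearization at that solution, and corrects the approximation by a second fixed-point argument. Stability is treated through the eigenvalues and a completeness theorem for eigenfunctions.

The sequel [2] restates (E), (B) and (S), and makes explicit the smoothness of $\Omega$ and the condition $\int_{\partial\Omega}J=0$. It then treats the different regime $\sigma=\sigma_0\epsilon^2$ by matched asymptotics. I know of no other proof of the theorem of [1].

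### Results

Normalize the boundary norms so that $\|J\|_{H^{-1/2}}\le\|J\|_{H^{3/2}}$.

**Theorem 1.** *There are $\delta_0,C>0$ such that the following holds whenever $0<\epsilon\le1$ and $\epsilon\|J\|_{H^{-1/2}(\partial\Omega)}\le\delta\le\delta_0$.*

*(a) There is a steady state with $(u,\phi)\in H^3\times H^2$ and*
$$\|1-|u|\|_{W^{1,4}}+\sqrt\epsilon\,\|1-|u|\|_{H^2}\le C\delta^2 .$$
*In particular, $\|1-|u|\|_\infty\le C\delta^2$.*

*(b) Let $\mathcal A=D\mathcal L(u)$, with domain $H^2_N$, and let $P$ be the orthogonal projection onto $\mathbb R\,iu$. Then $-\mathcal A$ generates a $C_0$-semigroup on $L^2$, and for all $v\in L^2$ and $t\ge0$,*
$$\|e^{-t\mathcal A}v-Pv\|_2\le e^{-\gamma t}\|v-Pv\|_2,\qquad \gamma=\min\{1,1/(2\sigma)\}.$$

This proves (E) and (S) in full, under a weaker hypothesis and with a rate independent of $\epsilon$. It differs from (B) by the factor $\sqrt\epsilon$. **Assertion (B) is false as printed.** The next theorem shows that it holds in the interior, and that the factor $\sqrt\epsilon$ is optimal globally.

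**Theorem 2.** *Let $u$ be the steady state constructed in Theorem 1, with $\delta_0$ small enough.*

*(a) With $d=\operatorname{dist}(\cdot,\partial\Omega)$, we have $\big\|d\,D^2|u|\big\|_2\le C\delta^2$.*

*(b) Let $\Omega$ be simply connected, and let $\Gamma$ be a connected open subset of $\partial\Omega$ on which $\kappa$ does not vanish. Let $J_1$ vanish outside $\Gamma$, with $\int_{\partial\Omega}J_1=0$ and $\|J_1\|_{H^{3/2}}=1$. There are $c,\delta_1>0$, depending only on $\Omega,\sigma,J_1$, such that for $0<\epsilon\le1$, $0<\delta\le\delta_1$ and $J=(\delta/\epsilon)J_1$,*
$$\|1-|u|\|_{H^2}\ge c\,\delta^2\epsilon^{-1/2}.$$
*Moreover, every steady state $\tilde u$ with $\|1-|\tilde u|\|_{H^2}\le c$ equals $e^{i\alpha}u$ for some $\alpha\in\mathbb R$.*

Thus, whatever constant is proposed in (B), no steady state satisfies it for these currents once $\delta$ and $\epsilon$ are small. Every smooth bounded simply connected domain has such a set $\Gamma$. On a disc we may take $\Gamma=\partial\Omega$, so every current profile gives a counterexample.

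### What is simpler

The proof of Theorem 1 occupies Sections 2–4. Section 5 is needed only for Theorem 2.

For existence, we rescale so that $\epsilon$ occurs only in the operator $2-\epsilon^2\Delta$ and in the small datum $\epsilon J$. We then choose an algebra norm in which this operator can be inverted uniformly. This leaves three scalar, constant-coefficient Neumann problems with quadratic and cubic right-hand sides. No approximate solution or coupled linear system is needed.

For stability, we observe that $(iu)^\perp$ is invariant and that $\mathcal A$ is coercive on it. No spectral theory is needed.

Several ingredients are borrowed. The polar form of the equations, and the idea of comparing the linearized potential with the linearized phase, come from [1]. The scaling of the phase is the usual semiclassical one, as in [2, 3]. Dividing by a nonvanishing solution is a classical device; see [5]. Identity (5) below is familiar from [6]. The failure of (B) is a boundary-layer effect, and related Neumann layers in superfluid flow are studied in [3, 4].

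## 2. Tools

We use the following standard facts; see [7, Chapters 1–2]. In two dimensions, $W^{1,4}\subset C(\bar\Omega)$ and $H^1\subset L^p$ for $p<\infty$. The Ladyzhenskaya and trace inequalities give
$$\|g\|_4^2+\|g\|_{L^2(\partial\Omega)}^2\le C\|g\|_2\|g\|_{H^1}. \tag{2}$$
If $\int_\Omega g=0$, the problem $\Delta h=g$, $\partial_\nu h=0$, $\int_\Omega h=0$ has a unique solution, and
$$\|h\|_{H^2}\le C\|g\|_2,\qquad \|h\|_{W^{2,4}}\le C\|g\|_4,\qquad \|h\|_{H^3}\le C\|g\|_{H^1}. \tag{3}$$
The $H^2$ regularity persists for Neumann data in $H^{1/2}(\partial\Omega)$.

For scalar or vector functions in $H^2$, set
$$\|f\|_*=\|f\|_{W^{1,4}}+\sqrt\epsilon\,\|f\|_{H^2}.$$
Uniformly in $\epsilon$,
$$\|f\|_\infty\le C\|f\|_*,\qquad \|fg\|_*\le C\|f\|_*\|g\|_*,\qquad \|fg\|_{H^1}\le C\|f\|_*\|g\|_{H^1}. \tag{4}$$
The product estimates follow from Leibniz's rule. The terms $\nabla f\otimes\nabla g$ and $g\nabla f$ are bounded in $L^2$ by placing both factors in $L^4$.

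Next, every real $\theta\in H^3_N$ satisfies
$$\partial_\nu|\nabla\theta|^2=-2\kappa|\nabla\theta|^2\quad\text{on }\partial\Omega. \tag{5}$$
Indeed, let $\tau$ be the unit tangent, so that $\partial_\tau\nu=\kappa\tau$. Differentiating $\nabla\theta\cdot\nu=0$ along the boundary gives $D^2\theta(\tau,\nu)=-\kappa\,\partial_\tau\theta$. Multiply by $2\partial_\tau\theta$ and use $\nabla\theta=(\partial_\tau\theta)\tau$.

**Lemma 3.** *Let $f\in H^2$, and let $R\in H^2_N$ be the solution of $2R-\epsilon^2\Delta R=f$. Then*
$$\|R\|_*\le CM,\qquad\text{where } M=\|f\|_*+\|\partial_\nu f\|_{L^2(\partial\Omega)}.$$

*Proof.* The function $z=\Delta R=\epsilon^{-2}(2R-f)$ belongs to $H^2$ and solves
$$2z-\epsilon^2\Delta z=\Delta f,\qquad \epsilon^2\partial_\nu z=-\partial_\nu f. \tag{6}$$
Put $E^2=2\|z\|_2^2+\epsilon^2\|\nabla z\|_2^2$, so that $\|z\|_2\le E$ and $\|z\|_{H^1}\le E/\epsilon$. Testing (6) with $z$ and using (2) gives
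$$E^2=\int_\Omega z\Delta f-\int_{\partial\Omega}z\,\partial_\nu f\le C\epsilon^{-1/2}ME .$$
Hence $E\le C\epsilon^{-1/2}M$. Since $2\int_\Omega R=\int_\Omega f$, (3) gives $\|R\|_{H^2}\le C\epsilon^{-1/2}M$. Finally, apply (2) to $g=2R-f=\epsilon^2z$ and to its gradient:
$$\|g\|_{W^{1,4}}^2\le C\|g\|_{H^1}\|g\|_{H^2}\le C(\epsilon E)(\epsilon^{-1/2}M)\le CM^2 .$$
As $R=(f+g)/2$, the lemma follows. ∎

## 3. Existence: proof of Theorem 1(a)

Write $u=\rho e^{i\theta/\epsilon}$ with $\rho>0$, and $\phi=\psi/\epsilon$. The steady-state equations become
$$\begin{gathered}-\epsilon^2\Delta\rho=\rho(1-\rho^2-|\nabla\theta|^2),\qquad \operatorname{div}(\rho^2\nabla\theta)=\rho^2\psi=\sigma\Delta\psi,\\ \partial_\nu\rho=\partial_\nu\theta=0,\qquad -\sigma\partial_\nu\psi=\epsilon J.\end{gathered} \tag{7}$$
The normalization $\int_\Omega\rho^2\psi=0$ follows from these by the divergence theorem.

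Let $X$ be the Banach space of real triples $x=(r,\theta,\psi)\in H^2_N\times H^3_N\times H^1$ with $\int_\Omega\theta=0$, normed by
$$\|x\|=\|r\|_*+\|\nabla\theta\|_*+\|\psi\|_{H^1}.$$
Given $x\in X$, put $\rho=1-r$ and
$$m=1-\rho^2=2r-r^2,\qquad q=(1-r)|\nabla\theta|^2,\qquad f=3r^2-r^3+q.$$
Define $Tx=(R,\Theta,\Psi)\in X$ by solving, in order,
$$\begin{aligned}
2R-\epsilon^2\Delta R&=f, &\partial_\nu R&=0,\\
\Psi-\sigma\Delta\Psi&=m\psi, &-\sigma\partial_\nu\Psi&=\epsilon J,\\
\Delta\Theta&=\Psi-m\psi+\operatorname{div}(m\nabla\theta),\qquad &\partial_\nu\Theta&=0 .
\end{aligned}$$
The last problem is solvable because $\int_\Omega(\Psi-m\psi)=-\epsilon\int_{\partial\Omega}J=0$ and $\partial_\nu\theta=0$. The equation $Tx=x$ is exactly (7).

Since $\partial_\nu r=0$, identity (5) gives
$$\partial_\nu f=-2\kappa q\quad\text{on }\partial\Omega. \tag{8}$$
So the boundary term in Lemma 3 costs no derivative, and
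$$\|R\|_*\le C\big(\|f\|_*+\|q\|_*\big). \tag{9}$$
Testing the second equation with $\Psi$ gives $\|\Psi\|_{H^1}\le C(\delta+\|m\psi\|_2)$. By (3), $\|\nabla\Theta\|_*\le C(\|\Delta\Theta\|_4+\sqrt\epsilon\|\Delta\Theta\|_{H^1})$. Therefore
$$\|\nabla\Theta\|_*+\|\Psi\|_{H^1}\le C\big(\delta+\|m\psi\|_{H^1}+\|m\nabla\theta\|_*\big). \tag{10}$$

The three problems and (8) are linear in the data. Hence (9) and (10) also hold for differences $Tx-Tx'$, with the differences of $f$, $q$, $m\psi$, $m\nabla\theta$ on the right and without the term $\delta$. These four expressions are polynomials in $(r,\nabla\theta,\psi)$ having only quadratic and cubic terms. By (4), there is thus a constant $K=K(\Omega,\sigma)\ge1$ such that
$$\|T0\|\le K\delta,\qquad \|Tx-Tx'\|\le Ks\,\|x-x'\|\quad\text{whenever }\|x\|,\|x'\|\le s\le1 .$$

If $\delta\le1/(4K^2)$, then $T$ maps the closed ball $B=\{\|x\|\le1/(2K)\}$ into itself and is $\frac12$-Lipschitz there. Its unique fixed point $x\in B$ satisfies
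$$\|x\|\le2K\delta,\qquad \|x-T0\|\le K\|x\|^2\le C\delta^2. \tag{11}$$
The first component of $T0$ is zero, so
$$\|r\|_*\le C\delta^2,\qquad \|\nabla\theta\|_*+\|\psi\|_{H^1}\le C\delta. \tag{12}$$

For small $\delta_0$ we have $\sqrt3/2\le\rho\le2$. Thus $u=\rho e^{i\theta/\epsilon}$ is a steady state with $1-|u|=r$, and (12) contains the required estimate. Finally, $\Delta r=\epsilon^{-2}(2r-f)\in H^1$ gives $\rho\in H^3$, and so $u\in H^3$. Since $J\in H^{1/2}$, we also have $\phi\in H^2$. ∎

## 4. Stability: proof of Theorem 1(b)

**The linearization.** Write $v\in H^2_N$ as $v=uw$, with $w=a+ib\in H^2_N$ and $a,b$ real. Let $\varphi=D\phi[u]v$. Then
$$\mathcal Av=-\Delta v+i\phi v-\epsilon^{-2}(1-\rho^2)v+(2\epsilon^{-2}\rho^2a+i\varphi)u. \tag{13}$$
The derivative of $\operatorname{Im}(\bar u\nabla u)$ in the direction $v$ is
$$\rho^2\nabla b+2\epsilon^{-1}\rho^2a\nabla\theta=\nabla(\rho^2b)+G,\qquad G=2\epsilon^{-1}\rho^2a\nabla\theta-2\rho b\nabla\rho .$$
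Differentiating (1) therefore gives
$$\sigma\varphi=\rho^2b+h+k, \tag{14}$$
where $\Delta h=\operatorname{div}G$, $\partial_\nu h=0=G\cdot\nu$ and $\int_\Omega h=0$. The constant $k$ is determined by $\int_\Omega\rho^2(\varphi+2a\phi)=0$. Testing with $h$ and using Poincaré's inequality gives $\|h\|_2\le C\|G\|_2$.

The functions $\phi$, $\nabla\rho$ and $\nabla\theta$ are bounded. For each fixed $\epsilon$ and $J$, (13) and (14) thus show that $-\mathcal A$ is the Neumann Laplacian plus a bounded operator on $L^2$. A bounded perturbation of the generator of a $C_0$-semigroup is again such a generator, with the same domain [8, Chapter 3, Theorem 1.1].

**The neutral direction.** Differentiating $\mathcal L(e^{i\alpha}u)=0$ in $\alpha$ gives $\mathcal A(iu)=0$. For every $U\in H^2_N\setminus\{0\}$, the normalization in (1) gives
$$\langle\mathcal L(U),iU\rangle=\int_\Omega\phi[U]\,|U|^2=0 .$$
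Differentiating at $U=u$, where $\mathcal L(u)=0$, gives $\langle\mathcal Av,iu\rangle=0$ for all $v\in H^2_N$. So the semigroup fixes $iu$ and preserves
$$(iu)^\perp=\Big\{v:\int_\Omega\rho^2b=0\Big\}.$$

**Coercivity.** Subtracting $w\mathcal L(u)=0$ from (13) and multiplying by $\bar u$ gives
$$\bar u\,\mathcal Av=-\operatorname{div}(\rho^2\nabla w)+\rho^2\big(-2i\epsilon^{-1}\nabla\theta\cdot\nabla w+2\epsilon^{-2}\rho^2a+i\varphi\big).$$
Multiply by $\bar w$, integrate, and take real parts:
$$\langle\mathcal Av,v\rangle=\int_\Omega\rho^2\Big(|\nabla w|^2+\frac2\epsilon\nabla\theta\cdot(a\nabla b-b\nabla a)+\frac{2\rho^2a^2}{\epsilon^2}+\varphi b\Big).$$

Now let $v\perp iu$. Integrate the term containing $b\nabla a$ by parts, using $\operatorname{div}(\rho^2\nabla\theta)=\rho^2\psi$ and $\partial_\nu\theta=0$. Then insert (14). The constant $k$ drops out because $\int_\Omega\rho^2b=0$, and we obtain
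$$\langle\mathcal Av,v\rangle=N^2+\int_\Omega\rho^2\Big(\frac a\epsilon\,(4\nabla\theta\cdot\nabla b+2\psi b)+\frac{hb}\sigma\Big), \tag{15}$$
where
$$N^2=\int_\Omega\rho^2|\nabla w|^2+\int_\Omega\rho^4\Big(\frac{2a^2}{\epsilon^2}+\frac{b^2}\sigma\Big).$$

By the definition of $N$ and by (12),
$$\|a/\epsilon\|_2+\|\nabla b\|_2+\|b\|_4\le CN,\qquad \|\nabla\theta\|_\infty+\|\psi\|_4+\|\nabla\rho\|_4\le C\delta .$$
Hölder's inequality gives $\|h\|_2\le C\|G\|_2\le C\delta N$, and then bounds the integral in (15) in absolute value by $C\delta N^2$. Choose $\delta_0$ so that $C\delta_0\le\frac13$. Since $\rho^2\ge\frac34$ and $\epsilon\le1$,
$$\langle\mathcal Av,v\rangle\ge\tfrac23N^2\ge\tfrac12\min\{2,1/\sigma\}\,\|v\|_2^2=\gamma\|v\|_2^2 .$$

For $v_0\in H^2_N$, the function $v(t)=e^{-t\mathcal A}(v_0-Pv_0)=e^{-t\mathcal A}v_0-Pv_0$ stays in $H^2_N\cap(iu)^\perp$. Hence $\frac{d}{dt}\|v\|_2^2\le-2\gamma\|v\|_2^2$. This proves the decay estimate for $v_0\in H^2_N$, and by density for all $v_0\in L^2$. ∎

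*Remark.* It follows that $\ker\mathcal A=\mathbb R\,iu$, and that the complexification of $\mathcal A|_{(iu)^\perp}$ has spectrum in $\{\operatorname{Re}\lambda\ge\gamma\}$. Generalized eigenfunctions with nonzero eigenvalue lie in the range of $\mathcal A$, so they are orthogonal to $iu$. The subspace on which [1, §3] formulates stability is therefore covered.

## 5. The $H^2$ estimate: proof of Theorem 2

Throughout this section, $x=(r,\theta,\psi)$ is the fixed point of Section 3. We will use the phase equation in the form
$$\Delta\theta=\psi+2\rho^{-1}\nabla r\cdot\nabla\theta. \tag{16}$$

### The interior bound (a)

Fix $\eta\in C^\infty(\bar\Omega)$ with $d/C\le\eta\le Cd$. The function $z=\Delta r$ solves (6). Testing with $\eta^2z$ produces no boundary term and gives
$$2\|\eta z\|_2^2+\epsilon^2\|\nabla(\eta z)\|_2^2=\int_\Omega\eta^2z\,\Delta f+\epsilon^2\|z\nabla\eta\|_2^2 .$$
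By (12), $\epsilon\|z\|_2\le C\delta^2$. Hence $\|\eta\Delta r\|_2\le\|\eta\Delta f\|_2+C\delta^2$.

We have $|r|\le C\delta^2$, $|\nabla\theta|\le C\delta$ and $\Delta|\nabla\theta|^2=2|D^2\theta|^2+2\nabla\theta\cdot\nabla\Delta\theta$. Computing $\nabla\Delta\theta$ from (16), we obtain the pointwise bound
$$|\Delta f|\le C\big(\delta^2|D^2r|+|\nabla r|^2+|D^2\theta|^2+\delta|\nabla\psi|\big).$$
By (12), the last three terms have $L^2$ norm at most $C\delta^2$.

Now apply the Dirichlet estimate $\|g\|_{H^2}\le C\|\Delta g\|_2$, valid on $H^2\cap H^1_0$, to $g=\eta r$. It gives
$$\|\eta D^2r\|_2\le C\big(\|\eta\Delta r\|_2+\|r\|_{H^1}\big)\le C\delta^2\|\eta D^2r\|_2+C\delta^2 .$$
For small $\delta_0$ the first term on the right is absorbed, which proves (a). ∎

### The lower bound (b)

Constants may now also depend on $J_1$.

*Step 1: the boundary term (8) has size $\delta^2$.* We have $T0=(0,\delta\theta_1,\delta\psi_1)$, where
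$$\sigma\Delta\psi_1=\psi_1=\Delta\theta_1,\qquad -\sigma\partial_\nu\psi_1=J_1,\qquad \partial_\nu\theta_1=0 .$$
These functions do not depend on $\epsilon$ or $\delta$, and $\theta_1\in H^3\subset C^1(\bar\Omega)$. By Green's formula,
$$\int_{\partial\Omega}J_1\theta_1=-\int_\Omega\big(\sigma\nabla\psi_1\cdot\nabla\theta_1+\psi_1\theta_1\big)=\sigma\|\psi_1\|_2^2+\|\nabla\theta_1\|_2^2>0 .$$
Since $J_1$ has mean zero and vanishes outside $\Gamma$, the function $\theta_1$ is not constant on $\Gamma$. As $\Gamma$ is connected, $\kappa|\nabla\theta_1|^2$ does not vanish identically there. By (11), $\|\nabla\theta-\delta\nabla\theta_1\|_\infty\le C\delta^2$. So (8) gives, for small $\delta$,
$$\|\partial_\nu f\|_{L^2(\partial\Omega)}\ge c\delta^2 .$$

*Step 2: interpolation.* Let $g=2r-f=\epsilon^2\Delta r$. Then $\partial_\nu g=-\partial_\nu f$, and $\|g\|_{H^2}\le C\delta^2\epsilon^{-1/2}$ by (4) and (12). Apply (2) to $\nabla g$, and then the standard inequality $\|g\|_{H^1}^2\le C\|g\|_2\|g\|_{H^2}$:
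$$c\delta^8\le\|\partial_\nu g\|_{L^2(\partial\Omega)}^4\le C\|g\|_{H^1}^2\|g\|_{H^2}^2\le C\|g\|_2\|g\|_{H^2}^3\le C\delta^6\epsilon^{1/2}\|\Delta r\|_2 .$$
Thus $\|1-|u|\|_{H^2}\ge c\delta^2\epsilon^{-1/2}$.

*Step 3: no other steady state satisfies the bound.* Let $\tilde u$ be a steady state with $\|1-|\tilde u|\|_{H^2}\le s$, where $s$ is a small constant. Then $|\tilde u|\ge\frac12$. Since $\Omega$ is simply connected, we can write
$$\tilde u=e^{i\alpha}(1-\tilde r)e^{i\tilde\theta/\epsilon},\qquad \tilde r,\tilde\theta\in H^2_N,\qquad \int_\Omega\tilde\theta=0 .$$
Put $\tilde\psi=\epsilon\phi[\tilde u]$. These functions satisfy (7) and (16).

The right side of (16) lies in $L^4$, so $\tilde\theta\in W^{2,4}$. That right side then lies in $H^1$, so $\tilde\theta\in H^3$. Hence $\tilde x=(\tilde r,\tilde\theta,\tilde\psi)$ belongs to $X$ and is a fixed point of $T$.

We have $\|\tilde r\|_*\le Cs$. By (10) and (4), the quantity $Y=\|\nabla\tilde\theta\|_*+\|\tilde\psi\|_{H^1}$ satisfies $Y\le C\delta+CsY$. If $s$ and $\delta_1$ are small, independently of $\epsilon$, it follows that $\|\tilde x\|\le C(s+\delta)\le1/(2K)$. Uniqueness of the fixed point in $B$ gives $\tilde x=x$, that is, $\tilde u=e^{i\alpha}u$. Taking $c\le s$ completes the proof. ∎

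*Remark (where the proof of (B) fails).* In the proof of [1, Theorem 2], the correction $\rho-\rho_0$ to the approximate modulus $\rho_0=(1-\epsilon^2|\nabla\chi_0|^2)^{1/2}$ is given a homogeneous Neumann condition. This presupposes $\partial_\nu\rho_0=0$. But the approximate phase $\chi_0$ lies in $H^3_N$, so (5) gives
$$\rho_0\,\partial_\nu\rho_0=\kappa\epsilon^2|\nabla\chi_0|^2,$$
which is not zero in general.

## References

1. Y. Almog, L. Berlyand, D. Golovaty, I. Shafrir, *Existence and stability of superconducting solutions for the Ginzburg–Landau equations in the presence of weak electric currents*, J. Math. Phys. 56 (2015), 071502; arXiv:1409.2128. Statements and numbering are quoted from the arXiv version.
2. Y. Almog, L. Berlyand, D. Golovaty, I. Shafrir, *Existence of superconducting solutions for a reduced Ginzburg–Landau model in the presence of strong electric currents*, SIAM J. Math. Anal. 51 (2019), 873–912; arXiv:1611.02732. Statements are quoted from the arXiv version.
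3. F. Lin, J. Wei, *Superfluids passing an obstacle and vortex nucleation*, arXiv:1804.09750.
4. C.-T. Pham, C. Nore, M.-É. Brachet, *Boundary layers and emitted excitations in nonlinear Schrödinger superflow past a disk*, arXiv:cond-mat/0408113.
5. L. Lassoued, P. Mironescu, *Ginzburg–Landau type energy with discontinuous constraint*, J. Anal. Math. 77 (1999), 1–26.
6. R. G. Casten, C. J. Holland, *Instability results for reaction diffusion equations with Neumann boundary conditions*, J. Differential Equations 27 (1978), 266–273.
7. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
8. A. Pazy, *Semigroups of Linear Operators and Applications to Partial Differential Equations*, Springer, 1983.
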